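\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{\mathrm{Sym}}
\title{Surfaces below the Line $c_1^2=c_2$ and the Positivity of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that a minimal surface satisfies $c_1^2\ge c_2$, up to a small error, as soon as its diagonal is cut out over the general point by divisors of small degree. No assumption is made on the irregularity, and the curves of small degree need not be contractible. It follows that a canonically polarized surface with $K^2\le(6-\varepsilon)\chi$ has a pencil of bounded genus or a self-correspondence of bounded degree, apart from one residual case which we describe but do not exclude. The main new tool is a monotonicity theorem for an invariant of normal surface singularities.
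\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a minimal complex surface of general type, with canonical class $K$ and $\chi=\chi(\cO_X)$. Recall the following facts:
\begin{itemize}
\item (Noether) $c_2-c_1^2=2(6\chi-K^2)$ and $K^2\ge 2\chi-6$.
\item (Bogomolov--Miyaoka--Yau) $K^2\le 9\chi$.
\end{itemize}

The standard surfaces with small $K^2/\chi$ are fibrations of small genus and coverings of small degree. A fibration of genus $g$ has slope at least $4-4/g$ by Xiao \cite{X}. For $n$-cyclic covering fibrations of a ruled surface, Enokizono \cite{E} found the sharp lower bound, whose limit for large $g$ is $12(n-1)/(2n-1)$. These numbers increase to $6$, which is also the limit of $K^2/\chi$ for smooth surfaces in $\mathbb P^3$. One is led to ask whether fibrations and coverings account for the whole region $K^2\le(6-\varepsilon)\chi$.

The classical structure theory reaches $K^2<3\chi$, and Reid's conjecture \cite{R} on pencils of bounded genus concerns $K^2<4\chi$. More is known for surfaces of maximal Albanese dimension, where Pardini \cite{P} proved $K^2\ge4\chi$. If the Albanese map is birational, Barja, Pardini and Stoppino \cite{BPS} obtained $K^2\ge 5\chi$, and recently Du and Ling \cite{DL} obtained $K^2\ge 6\chi+2q-6$ by studying the diagonal of a finite projection. These proofs use isogenies to produce a linear system which is very small compared with $K$. Most surfaces have no such system. We use instead small divisors on $X\times X$ with high multiplicity along the diagonal, which exist whenever $K^2$ is large.

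We call $(X,H)$ an {\em admissible pair} if $X$ is a smooth projective surface with $K$ nef, $H$ is very ample, and $H-K$ is globally generated. Let $\beta$ be the blow-up of $X\times X$ along the diagonal $\Delta$, and $E$ its exceptional divisor. For rational $t>0$, put $L_t=t\beta^*(H\boxtimes H)-E$, and let $\Sigma(t)\subset X\times X$ be the image of the stable base locus of $L_t$. We say that the diagonal is {\em generically $t$-free} if $\Sigma(t)$ does not dominate $X$. Our first result shows that this condition at the general point controls the Chern numbers.

\begin{thm}\label{A}
For every $\varepsilon>0$ there exists $\delta>0$ such that every admissible pair with generically $\delta$-free diagonal satisfies
$$c_1^2\ge c_2-\varepsilon H^2.$$
\end{thm}

\noindent
The line $c_1^2=c_2$ is optimal, and the inequality $K^2\ge6\chi$ of \cite{DL} is a special case (Example~\ref{ex}).

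The second result describes how the hypothesis can fail. A {\em self-correspondence} is an irreducible surface in $X\times X$, other than $\Delta$, which dominates both factors. Its degree is the larger of the degrees of the two projections. A {\em web} is an irreducible surface in the bundle $E$ of tangent directions which dominates $X$.

\begin{thm}\label{B}
Given $\varepsilon>0$ and $\mu_0\ge0$, there exist $t>0$ and $N$ with the following property. Let $X$ be a minimal surface of general type with $K^2\le(6-\varepsilon)\chi$, whose canonical model has only singularities of Milnor number at most $\mu_0$. Then one of the following holds.

\smallskip\noindent
$(1)$ $X$ has a pencil of curves of genus at most $N$.

\smallskip\noindent
$(2)$ $X$ has a self-correspondence of degree at most $N$.

\smallskip\noindent
$(3)$ $X$ carries a big effective divisor whose components satisfy $\sum (KC)^2\le NK^2$. Moreover, there are non-zero sections of the bundles $aK\boxtimes aK$, $a>0$, with multiplicity at least $a/t$ along $\Delta$, and the leading terms of all such sections vanish on one fixed web.
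\end{thm}

\noindent
This falls short of a full answer to the question above. We know no example which requires $(3)$, but we cannot exclude it. Nor do we show that the correspondence in $(2)$ comes from a covering.

The main difficulty is caused by the curves of small degree. Their number may be comparable with $K^2$, and their union need not be negative definite, so they cannot be contracted as in \cite{DL}. We remove them one at a time by means of the third result.

Let $W\subset X$ be a reduced curve with negative definite intersection form, and $\widehat W$ the formal completion of $X$ along $W$. Let $A$ be a line bundle with $A-K$ ample, $I$ the ideal of $\Delta$, and $P=(A\boxtimes A)\otimes\cO/I^n$ for some $n\ge1$. Put
$$
\lambda(W)=\dim\mathrm{Coker}\bigl(H^0(\widehat W,A)^{\otimes2}\to H^0(\widehat W,P)\bigr)-h^1(\widehat W,P).
$$
Both terms are lengths of modules supported at the points to which $W$ contracts.

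\begin{thm}\label{C}
Assume that $K$ is nef. If a component $C$ of $W$ is not fixed in $H^0(\widehat W,K)$, then $\lambda(W)\ge\lambda(W-C)$. Moreover, $\lambda(W)\ge0$ for every $W$.
\end{thm}

\noindent
The proof deforms $\widehat W$ so that $C$ alone disappears. Such deformations go back to Laufer \cite{La}. For multiplier ideals, Nadel vanishing and volumes we refer to \cite{L}.

\section{Base loci along the diagonal}

For an admissible pair, put $h=H^2$, $\deg D=HD$ and $\widetilde H=H\boxtimes H$. Let $p_1,p_2$ be the projections of $X\times X$. The bundles $\Omega_X(2H)$ and $T_X(3H)$ are globally generated. By the Hodge index theorem and adjunction,
\begin{equation}\label{hodge}
D^2\le(\deg D)^2/h,\qquad C^2\ge-3\deg C
\end{equation}
for a divisor $D$ and an irreducible curve $C$.

In \S\S1, 3 and 4, we let $(X,H)$ run through a sequence of admissible pairs such that
\begin{itemize}
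\item[$(*)$] $h\to\infty$, and the least degree of an irreducible curve moving in a positive-dimensional family tends to $\infty$.
\end{itemize}
We fix a rational number $0<t\le1$. Assertions are made for all but finitely many members of the sequence, and $c$ denotes various constants independent of the member. By \eqref{hodge}, a reduced curve of bounded degree is negative semi-definite, since its intersection matrix belongs to a finite list.

For rational $0<u\le1$ and divisible $k$, put $V_k(u)=H^0(kuH)$. Let $R_k(u)\subset V_k(u)^{\otimes2}$ consist of the sections vanishing to order at least $k$ along $\Delta$, and put
$$
\ell(u)=\lim_{k\to\infty}\frac{24}{k^4}\,\mathrm{codim}\,R_k(u)=6u^4h^2-\mathrm{vol}(L_u).
$$
The codimension is at most $\sum_{j<k}h^0(\Sym^j\Omega_X(2kuH))$. Since $\Omega_X\subset\cO(3H)^{\oplus2}$, we get
\begin{equation}\label{loss}
0\le \ell(u)\le150h.
\end{equation}
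The set $\Sigma(u)$ is symmetric and shrinks as $u$ grows. The next lemma is the differentiation argument of Ein, Lazarsfeld and Nakamaye \cite{ELN}.

\begin{lem}\label{diff}
Let $Y\subset\Sigma(2u)$ be irreducible and not contained in $\Delta$. Then every $\sigma\in R_k(u)$ vanishes to order at least $uk/5$ along $Y$.
\end{lem}

\begin{proof}
The bundle of $1$-jets of $H$ is globally generated of rank $3$, with determinant $K+3H$. Hence the Atiyah algebra of $H$, twisted by $3H$, is globally generated. It acts on all powers of $H$.

Suppose that $\sigma$ has order $j<uk/5$ along $Y$. Differentiating $j$ times, we obtain a section of $(uk+3j)\widetilde H$ which vanishes to order at least $k-j$ along $\Delta$ and does not vanish on $Y$. As $(uk+3j)/(k-j)\le2u$, this is impossible.
\end{proof}

\begin{lem}\label{oneside}
Let $Y\subset\Sigma(t)$ be irreducible with $p_1(Y)=X$. Then $p_2(Y)$ is neither a point nor a curve of degree $o(h)$.
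\end{lem}

\begin{proof}
Suppose otherwise. Fix a large integer $n$, and put $d=t/4n$ and $\tau=t/20$. For large $k$ there is a non-zero $s\in V_k(d)$ vanishing to order at least $k$ along $p_2(Y)$. Indeed, $d^2h>1$, and $dH-C$ is big by \eqref{hodge} if $\deg C=o(h)$.

Let $t/4\le u<u+d\le t/2$, and let $J\subset V_k(u+d)^{\otimes2}$ consist of the sections of order at least $\tau k$ along $Y$. It contains $R_k(u+d)$ by Lemma~\ref{diff}. It also contains $(sV_k(u))^{\otimes2}$, which meets $R_k(u+d)$ in $(s\otimes s)R_k(u)$. Therefore
$$
\mathrm{codim}\,R_k(u+d)\ge\mathrm{codim}\,R_k(u)+\mathrm{codim}\,J.
$$
Take two ratios of sections of $H$ which are coordinates at a general point of $p_2(Y)$. The polynomials of degree less than $\tau k$ in them give a subspace $U\subset V_k(u+d)$. Since $Y$ dominates the first factor, $V_k(u+d)\otimes U$ meets $J$ trivially. Hence $\ell(u+d)\ge\ell(u)+6(t/4)^2\tau^2h$. Adding $n$ such inequalities contradicts \eqref{loss}.
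\end{proof}

\begin{prop}\label{base}
We have $\dim\Sigma(t)\le2$. Each surface in $\Sigma(t)$ is $\Delta$, a self-correspondence of degree at most $c$, or a product of two curves. Moreover,
\begin{equation}\label{degree}
\sum_{C\times C'\subset\Sigma(t)}\deg C\,\deg C'\le ch.
\end{equation}
\end{prop}

\begin{proof}
Put $u=t/2$ and $M=u\widetilde H$. Resolve $|kL_u|$, and let $kQ$ be its moving part. By Fujita approximation and \eqref{loss}, $Q^4\ge M^4-151h$ for large $k$. Both $M$ and $Q$ are nef and $M-Q$ is effective, so $M^2Q^2\ge Q^4$. On the intersection $S$ of two general members of $|\widetilde H|$, this gives
\begin{equation}\label{onS}
(M|_S)^2-(Q|_S)^2\le ch.
\end{equation}

Let $Y\subset\Sigma(t)$ be a prime divisor. Lemma~\ref{diff} and \eqref{onS} give $\widetilde H^3Y\le ch$. Thus $Y$ cuts curves of bounded degree on the general fibers of $p_1$ and $p_2$. By $(*)$, it cannot dominate both factors. Then $Y=X\times C$ or $C\times X$ with $\deg C\le c$, contrary to Lemma~\ref{oneside}.

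The same argument applies to $\Sigma(u)$. So $R_k(u)$ has finitely many base points on $S$. A surface $Y\ne\Delta$ in $\Sigma(t)$ accounts for $\widetilde H^2Y$ of them, each of multiplicity at least $uk/5$. Hence $\sum_Y\widetilde H^2Y\le ch$. This bounds the degrees of the correspondences and proves \eqref{degree}.

It remains to exclude a surface $Y$ dominating just one factor, say the first. By Lemma~\ref{oneside}, $p_2(Y)$ is a curve $C$. If $D$ is a general fiber of $Y\to C$, then $\deg C\deg D\le ch$, and $\deg D\to\infty$ by $(*)$. This again contradicts Lemma~\ref{oneside}.
\end{proof}

\section{A local inequality}

In this section we prove Theorem~\ref{C}. We use two known facts on the minimal resolution of a normal surface singularity.
\begin{itemize}
\item (Konno \cite{K}) The fixed part of the relative canonical system is supported on exceptional sets of rational singularities.
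\item (Artin, Lipman \cite{Li}) If the singularity is rational, every relatively nef line bundle is relatively generated, and every subcurve of the exceptional set contracts to rational singularities.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{C}]
By these facts, a non-empty $W$ has a non-fixed component. So the second assertion follows from the first by induction. Since $\lambda$ is additive, we may assume that $W$ is connected. Put $W'=W-C$.

{\em The deformation.} Choose $\omega\in H^0(\widehat W,K)$ and a smooth point $p\in C$ of $W$ with $\omega(p)\ne0$. Let $U_1\subset\widehat W$ be a small affine neighborhood of $p$ with \'etale coordinates $(z,u)$, such that $C=\{u=0\}$ and $p$ is the only zero of $z$. Put $U_0=\widehat W\setminus\{p\}$. Gluing $U_0[[s]]$ and $U_1[[s]]$ by $u\mapsto u+s/z$, we obtain a formal deformation $\mathfrak X$ of $\widehat W$ over $\CC[[s]]$. A trivialization on $U_1$ extends $A$ to a line bundle $\mathcal A$, and relative principal parts extend $P$ to a locally free sheaf $\mathcal P$. All these data are constant along $W'$.

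The module $H^1(\mathfrak X,\cO)$ is finite over $\CC[[s]]$, because $H^1(\widehat W,\cO)$ has finite dimension. So the functions on $\widehat W$ which extend to $\mathfrak X$ form a subring of finite codimension. In particular, some system of parameters extends to functions $f_1,f_2$. By Grothendieck's existence theorem, $\mathfrak X$ is the completion of a regular scheme $\mathcal X$ which is projective and generically finite over $\CC[[s,f_1,f_2]]$. The locus over which the fibers have positive dimension is finite over $\CC[[s]]$.

{\em The exceptional curves.} We claim that the exceptional curves over $\CC((s))$ are exactly the constant components of $W'$. Let $D$ be the closure of one. It is a Cartier divisor flat over $\CC[[s]]$, and its special fiber $D_0$ is supported on $W$. Let $a$ be the multiplicity of $C$ in $D_0$.

Since $D_0$ lifts modulo $s^2$, the cocycle
$$
z^{-1}\partial_u(u^a)/u^a=a/(zu)
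$$
is trivial in $H^1(\cO_{D_0}(D_0))$. Multiply it by $\omega$ and apply the trace $H^1(\omega_{D_0})\to\CC$. The result is the double residue of $a\omega/(zu)$ at $p$. As $\omega(p)\neq0$, we get $a=0$.

If $D$ were not a constant component of $W'$, we would have $D_0C'\ge0$ for all $C'\subset W'$, and so $D_0^2\ge0$. This proves the claim.

{\em Semicontinuity.} Put
$$
M=\mathrm{Coker}\bigl(H^0(\mathcal X,\mathcal A)^{\otimes2}\to H^0(\mathcal X,\mathcal P)\bigr),\qquad M'=H^1(\mathcal X,\mathcal P).
$$
These are finite $\CC[[s]]$-modules. All sections of $A$ extend, because $H^1(\widehat W,A)=0$. The sections of $P$ which extend have codimension $\dim M'[s]$, and $H^1(\widehat W,P)=M'/sM'$. Therefore
$$
\lambda(W)=\dim M/sM+\dim M'[s]-\dim M'/sM'\ge\mathrm{rank}\,M-\mathrm{rank}\,M'.
$$
Now apply the theorem on formal functions over $\CC((s))$. By the claim, $\mathrm{rank}\,M'=h^1(\widehat{W'},P)$. Also, on each thickening of $W'$, the sections of $\mathcal P$ span the same $\CC((s))$-space as $H^0(\widehat{W'},P)$, while products of sections of $\mathcal A$ lie in the span of $H^0(\widehat{W'},A)^{\otimes2}$. Hence $\mathrm{rank}\,M$ is at least the dimension of the cokernel in the definition of $\lambda(W')$. We conclude that $\lambda(W)\ge\lambda(W')$.
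\end{proof}

\section{Localization of $c_1^2-c_2$}

Let $Z$ be the union of the irreducible curves $C$ with $C\times C\subset\Sigma(t)$. For a component $C$ of $Z$, let $\rho(C)$ be the union of the components $C'\subset Z$ with $C\times C'\subset\Sigma(t)$. We extend $\rho$ to subcurves by taking unions. In this section and the next we assume:
\begin{itemize}
\item[$(**)$] $\Sigma(t)$ contains no self-correspondence, and either $\Delta\not\subset\Sigma(t)$ or $Z$ supports no big divisor.
\end{itemize}

For each $X$, choose $k$ such that the base locus of $|kL_t|$ is the stable one. Let $\mathfrak a\subset I^k$ be the base ideal of $R_k(t)$. For sufficiently large and divisible $m$, put
$$
A=3tmH,\qquad \cL=A\boxtimes A,\qquad \fb=\mathcal J(\mathfrak a^{m/k})\subset\mathcal J(I^m)=I^{m-1},
$$
$$
P=\cL/I^{m-1}\cL,\qquad \cS=I^{m-1}\cL/\fb\cL.
$$
The constants $c$ do not depend on $m$. The sheaf $\cS$ is supported on $\Sigma(t)$.

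The graded pieces of $P$ are $\Sym^j\Omega_X(2A)$ for $j<m-1$. Riemann--Roch gives
\begin{equation}\label{RR}
\lim_{m\to\infty}\frac{24\chi(P)}{m^4}=c_1^2-c_2+24tKH+216t^2h\le c_1^2-c_2+240th.
\end{equation}
By Nadel vanishing, $\cL$ and $\fb\cL$ have no higher cohomology and no higher direct images under $p_1$ or $p_2$. Hence
\begin{equation}\label{chi}
\chi(P)\ge h^1(\cS)-h^2(\cS),\qquad R^1p_{1*}\cS=\mathrm{Coker}\bigl(A\otimes H^0(A)\to P\bigr).
\end{equation}

For a closed subset $F\subset X\times X$ with ideal $J$, put $H^i(\widehat F,\cS)=\varprojlim H^i(\cS/J^n\cS)$. These are limits of finite-dimensional spaces, so exact sequences pass to the limit. The group $H^2(\widehat F,\cS)$ is a quotient of $H^2(\cS)$, and the higher groups vanish. When $H^1(\widehat F,\cS)$ has finite dimension, we define
$$
\mu(F)=h^1(\widehat F,\cS)-h^2(\widehat F,\cS).
$$

\begin{lem}\label{local}
If $W$ is the union of a negative definite curve $W_0$ and a finite set, then $\mu(W\times W)=\lambda(W_0)$.
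\end{lem}

\begin{proof}
Let $\pi$ be the contraction of $W_0$ in the category of algebraic spaces. Relative Nadel vanishing for $\pi\times\pi$ shows that $\cL$ and $\fb\cL$ have no higher cohomology on the completion along $W\times W$. So $H^1$ and $H^2$ of $\cS$ there are the two spaces defining $\lambda$. Isolated points contribute to neither.
\end{proof}

Call a subcurve $B\subset Z$ {\em locally definite} if $B\cap\rho(B\cap\rho(C))$ is negative definite for every component $C$ of $B$. In such expressions, the intersection of two subcurves means the union of their common components. The curve $B$ itself may support a big divisor.

\begin{prop}\label{MV}
If $B$ is locally definite and $\mu(B\times B)$ is defined, then $\mu(B\times B)\ge0$.
\end{prop}

\begin{proof}
We use induction on the number of components. We first find a component $C$ and a negative definite curve $W$, with $B\cap\rho(C)\subset W\subset B$, such that $C$ is not fixed in $H^0(\widehat W,K)$.

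Take any component $C_0$, and put $W_0=B\cap\rho(C_0)$ and $W_1=B\cap\rho(W_0)$. If some component $C$ of $W_0$ is not fixed for $W_1$, take $W=W_1$. Otherwise $W_0$ contracts to rational singularities by Konno's theorem, and we take $(C,W)=(C_0,W_0)$.

Put $B'=B-C$ and $F=(B'\times B')\cup(W\times W)$. The part of $\Sigma(t)\cap(B\times B)$ outside $F$ has dimension at most $1$, and its closure meets $F$ in a finite set. By the Mayer--Vietoris sequence, restriction from $B\times B$ to $F$ is surjective on $H^1$ and bijective on $H^2$. Thus $\mu(F)$ is defined and $\mu(B\times B)\ge\mu(F)$.

The two pieces of $F$ meet in $W'\times W'$, where $W'$ is the union of $W-C$ and a finite set. A second Mayer--Vietoris sequence and Lemma~\ref{local} show that $\mu(B'\times B')$ is defined and
$$
\mu(F)\ge\mu(B'\times B')+\lambda(W)-\lambda(W-C).
$$
Theorem~\ref{C} completes the induction.
\end{proof}

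For a coherent sheaf $\cF$ of dimension at most $2$ on $X\times X$, put $\cF^\vee=\mathcal Ext^2(\cF,\omega_{X\times X})$. Non-zero sections of $\cF^\vee$ have support of pure dimension $2$, and sections extend across finite sets. There is an exact sequence
$$
H^1(\cS)\to H^1(\widehat F,\cS)\to\varprojlim H^2(J^n\cS)\to H^2(\cS)\to H^2(\widehat F,\cS)\to0.
$$
By Serre duality and Deligne's formula, the middle term is dual to the space of sections of $\cS^\vee$ on the complement of $F$. For $F=B\times B$, denote this space by $\Phi(B)$. If it has finite dimension, then $\mu(B\times B)$ is defined, and \eqref{chi} gives
\begin{equation}\label{cost}
\chi(P)\ge\mu(B\times B)-\dim\Phi(B).
\end{equation}

\section{Curves of small degree}

We now look for a locally definite $B$ with $\Phi(B)$ small. Let $U\subset X$ be affine, and let $\cF$ be a sheaf of dimension at most $2$ on $U\times X$ whose support contains no fiber of $p_1$. Relative duality identifies
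\begin{equation}\label{dual}
\{\varphi\in H^0(\cF^\vee):\mathrm{Supp}\,\varphi\text{ does not dominate }U\}=\mathrm{Ext}^1(R^1p_{1*}\cF,\omega_U).
\end{equation}

\begin{lem}\label{support}
$(1)$ The support of an element of $\Phi(B)$ is a union of products of curves.

\smallskip\noindent
$(2)$ Let $U$ be a neighborhood of the generic point of an irreducible curve $C$. Let $\varphi$ be a section of $\cS^\vee$ on $U\times X$ whose support does not dominate $U$. Then the union of the curves $C'$ with $C\times C'\subset\overline{\mathrm{Supp}\,\varphi}$ is either empty, or connected and contains $C$. The same holds with the factors exchanged.
\end{lem}

\begin{proof}
(1) By Proposition~\ref{base} and $(**)$, we need only exclude $\Delta$ when $Z$ supports no big divisor. Then $Z$ is negative semi-definite, so some non-zero nef class $\Theta$ is orthogonal to all its components.

A section which is non-zero along $\Delta$ has a leading term $\Sym^j\Omega_X(2A)\to\cO(K+D)$, with $D$ supported on $Z$. Miyaoka's generic semipositivity \cite{M} says that quotients of $\Omega_X$, and hence of its symmetric powers, have non-negative degree with respect to ample classes. Thus $(K-2A)\Theta\ge0$, which is absurd.

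(2) Shrink $U$. The part of $\varphi$ belonging to a connected component not containing $C$ comes from a quotient $\cF$ of $\cS$ supported away from $\Delta$. Then $\cF$ is also a quotient of $\cL/\fb\cL$. The latter has $R^1p_{1*}=0$, and its support has fibers of dimension at most $1$. So $R^1p_{1*}\cF=0$, and we apply \eqref{dual}.
\end{proof}

Let $C$ be a component of $Z$. By \eqref{degree}, $\deg C\le c\sqrt h$. So $tH-\tau C$ is big on an interval of $\tau$ whose length tends to $\infty$. Let $Q_\tau$ be the positive part of its Zariski decomposition, and put
$$
N_\tau=tH-Q_\tau,\qquad w_C(\tau)=Q_\tau C.
$$
We recall the following from \cite[\S6.2]{LM}. The effective divisor $N_\tau$ has coefficient $\tau$ along $C$. The function $w_C$ is concave, and equals the restricted volume of $tH-\tau C$ on $C$. Finally, $t^2h-Q_\tau^2=2\int_0^\tau w_C$.

\begin{defn}
Let $R$ be a positive integer. We call $C$ {\em large} if $w_C(0)=t\deg C\ge3$, and {\em small} otherwise. A small curve is {\em shallow} if $w_C(\tau)\ge3$ for some rational $\tau\le R$, and {\em deep} otherwise.
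\end{defn}

\begin{lem}\label{deep}
There exists $R$ such that every connected union of deep curves has at most $6/t$ components. Moreover, a small curve meets at most $c$ small curves.
\end{lem}

\begin{proof}
For a deep curve $C$, put $v_C=N_R/R$. We have $tHN_R+Q_RN_R\le6R$ and $Q_RN_R=Rw_C(R)\le3R$. Hence
$$
\deg v_C\le6/t,\qquad v_C^2\ge-3/R,\qquad v_CD\le t\deg D/R\quad\text{for effective }D.
$$
If the first assertion fails, we can let $R\to\infty$ and $h\to\infty$ along connected configurations $G$ of $\lfloor6/t\rfloor+1$ deep curves with a fixed intersection matrix. We may assume that the coefficients of each $v_C$ along $G$ converge to a vector $\bar v_C$. Its entry at $C$ is $1$. The third inequality shows that a zero entry forces the adjacent entries to vanish. So all entries are positive.

Fix $a>0$, and write $v_C-av_{C'}=D_+-D_-$ with $D_\pm$ effective and without common components. The inequalities above give $(D_+-D_-)^2\ge-o(1)$, while $D_\pm^2\le o(1)$ by \eqref{hodge}. Thus $D_+D_-\to0$. It follows that $\bar v_C-a\bar v_{C'}$ never has strictly opposite signs on adjacent curves. Since $a$ is arbitrary, all $\bar v_C$ are proportional.

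Choose $C$ at which the common vector is smallest. Then all entries of $\bar v_C$ are at least $1$, contradicting $\deg v_C\le6/t$.

For the last assertion, let $C$ meet small curves $C_1,\dots,C_n$, and put $b=9/t$. The divisor $(n/b)C+\sum C_i$ has square at least $n^2/b-bn$. For a fixed $n>b^2$, this contradicts \eqref{hodge}.
\end{proof}

We fix such an $R$ from now on.

\begin{lem}\label{jets}
Suppose that $w_C(\tau)\ge3$ for a rational $\tau\le R$, and put $n=(\tau+1)m$. At the generic point of $C$, the image of $A\otimes H^0(A)\to P$ contains $P(-X\times nC)$. If $\tau=0$, the image is all of $P$.
\end{lem}

\begin{proof}
By concavity, $w_C(\tau+1)>2$. Choose $k_0$ such that $|k_0(tH-\tau C)|$ and $|k_0(tH-(\tau+1)C)|$ cut out series of dimension at least $k_0$ on $C$. Take products of $m/k_0$ such sections, and multiply by a section of $2tmH$ of prescribed order less than $k_0$ along $C$. For each integer $i\in[\tau m,n]$, we obtain sections of $A$ of order $i$ along $C$ whose leading terms span at least $m$ dimensions.

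Let $(z,u)$ be coordinates with $C=\{u=0\}$, and write the second variable as $(z+\zeta,u+\eta)$. Let $P'\supset P$ be generated by the $\zeta^a(\eta/u)^b$ with $a+b<m-1$. The jet of $u^if(z,u)$ is
$$
u^i(1+\eta/u)^if(z+\zeta,0)\pmod{u^{i+1}P'}.
$$
For each $i$, the $f(z+\zeta,0)$ span all polynomials modulo $\zeta^{m-1}$ at the generic point, by the Wronskian criterion. Any $m-1$ consecutive powers of $1+\eta/u$ span all polynomials modulo $(\eta/u)^{m-1}$. By Nakayama's lemma, the image contains $u^nP'\supset(u+\eta)^nP$.

If $\tau=0$, the sections with $i<m-1$ already span the fiber of $P$ at a general point of $C$.
\end{proof}

\begin{lem}\label{shallow}
Let $C\subset Z$ be a component not in $B$. The restrictions of $\Phi(B)$ to the generic point of $C\times C$ vanish if $C$ is large, and span at most $cm^4$ dimensions if $C$ is shallow.
\end{lem}

\begin{proof}
The first case follows from Lemma~\ref{jets}, \eqref{chi} and \eqref{dual}. In the second, take $\tau$ and $n$ as in Lemma~\ref{jets}. Put $N=mN_{\tau+1}=nC+N'$, and let $f$ and $f'$ be equations of $N$ and $N'$. We have $n\le cm$ and $N'C\le cm$.

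Since $A-N=2tmH+mQ_{\tau+1}$, Nadel vanishing still holds after twisting by $-X\times N$. So $R^1p_{1*}\cS(-X\times N)$ is a quotient of $P(-X\times N)$. By Lemma~\ref{jets}, it maps to zero in $R^1p_{1*}\cS$ at the generic point of $C$.

Let $\varphi\in\Phi(B)$. By \eqref{dual}, $(p_2^*f)\varphi$ vanishes on every component $C\times C'$. By Lemma~\ref{support}(2), it then vanishes on every $C'\times C$. The same holds for $(p_1^*f)\varphi$. All other products of curves, and $B\times B$, meet $C\times C$ in finite sets.

Thus, near $C\times C$ and outside a finite set, $(f'\boxtimes f')\varphi$ is annihilated by the ideal of $nC\times nC$. It extends to a section of $\cF^\vee$, where
$$
\cF=I^{m-1}\cL'\otimes\cO_{nC\times nC},\qquad \cL'=(A-N')\boxtimes(A-N').
$$
The dimension in question is therefore at most $h^2(\cF)$.

The map $\cF\to\cL'|_{nC\times nC}$ has a kernel of dimension at most $1$. Its cokernel is a quotient of $(\cL'/I^{m-1}\cL')|_{nC\times X}$. Hence
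$$
h^2(\cF)\le h^1(\cO_{nC}(A-N'))^2+\sum_{i<n,\ j<m}h^1\bigl(\Sym^j\Omega_X(2A-2N'-iC)|_C\bigr).
$$
The degree, genus and self-intersection of $C$ are bounded, and $\Omega_X(2H)$ is globally generated. So the first term is at most $cm^4$, and each term of the sum is at most $cm^2$.
\end{proof}

\begin{lem}\label{cluster}
If $G$ is a connected reduced curve of bounded degree, then $h^2(\widehat{G\times G},\cS)\le cm^4$.
\end{lem}

\begin{proof}
Since $G$ is negative semi-definite, there is an effective divisor $M$ with support $G$ and bounded coefficients such that $-M$ is either ample or numerically trivial on $G$. Filtering by multiples of $M$, we get $H^1(\widehat G,A)=0$. So the number to be estimated is at most $h^1(\widehat G,P)$.

It suffices to prove $h^1(\widehat G,\mathcal E)\le cm^3$ for $\mathcal E=\Sym^j\Omega_X(2A)$ and $j<m$. For a bounded integer $a$, we have $h^1(\mathcal E|_{amM})\le cm^3$ as in the preceding proof. So it is enough to find $\cF$ with
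$$
\mathcal E(-amM)\subset\cF\subset\mathcal E,\qquad H^1(\widehat G,\cF)=0.
$$
If $-M$ is ample on $G$, we can take $\cF=\mathcal E(-amM)$.

Suppose that $M$ is numerically trivial on $G$. Let $f\colon X'\to X$ be the minimal log resolution, and $G'$ the reduced preimage of $G$. Successively contract the components of negative self-intersection on which the log canonical class is negative. We obtain $g\colon X'\to X''$ and a dlt pair $(X'',G'')$, which is locally a cyclic quotient of a normal crossing pair \cite{KM}.

The class $K_{X''}+G''$ is nef on $G''$. Indeed, a component of square zero is all of $G''$, so it is nef, and $K_{X''}$ is pseudo-effective.

On each component $C$, the orbifold bundle $\Omega_{X''}(\log G'')$ is an extension of $\cO_C$ by a line bundle of degree $(K_{X''}+G'')C\ge0$. Let $\cF''$ be its reflexive $j$-th symmetric power, twisted by $g_*f^*(2A-a'mM)$. Filter the structure sheaf of the completed orbifold periodically, with period $g_*f^*M$. The resulting line bundle quotients of $\cF''$ all have large degree, because $g_*f^*H$ is ample and $g_*f^*M$ has degree zero on each component. Hence $H^1(\widehat{G''},\cF'')=0$.

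Let $\cF'$ be $g^*\cF''$ modulo torsion. We have $g_*\cF'=\cF''$ by reflexivity, and $R^1g_*\cF'=0$ because the singularities are rational. Therefore $\cF=f_*\cF'$ satisfies $H^1(\widehat G,\cF)=0$.

There are finitely many possibilities for the weighted dual graph of $G'$. So $\cF'$ and $f^*\mathcal E(-a'mM)$, which agree off $G'$, contain each other after a twist by at most $cmG'$. The required inclusions follow for suitable bounded $a'$ and $a$.
\end{proof}

\begin{prop}\label{choice}
For every $\theta>0$, there exists a locally definite $B\subset Z$ with $\dim\Phi(B)\le\theta hm^4$.
\end{prop}

\begin{proof}
Fix a large number $\Lambda$; the constants $c$ do not depend on it. Let $T_1$ be the set of components $C$ of $Z$ with $\deg\rho(C)>\Lambda$. By \eqref{degree}, $\#T_1\le ch/\Lambda$.

Call a connected subcurve of $Z$ {\em null} if it has degree at most $\Lambda^2$ and is not negative definite. By semi-definiteness, null curves are pairwise disjoint and support nef divisors of square zero. The classes of these divisors are proportional.

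Suppose that there are $n\ge3$ null curves. By Totaro's theorem on disjoint divisors with proportional classes \cite[Theorem 2.1]{T}, they are supports of fibers of a morphism onto a curve. Its general fiber has degree $d\to\infty$ by $(*)$. The saturated conormal bundle of the fibration embeds in $\Omega_X\subset\cO(3H)^{\oplus2}$, so $n(d-\Lambda^2)-2d\le3h$. In every case, the set $T_2$ of components of null curves has $o(h)$ elements.

Consider the connected components $G$ of the union of all deep curves which contain a member of $T_1\cup T_2$. Let $T$ consist of $T_1\cup T_2$ and all components of $Z$ meeting one of these $G$. By Lemma~\ref{deep}, $T$ contains at most $ch/\Lambda$ small curves.

Let $B$ be the union of the components of $Z$ not in $T$. Each curve $B\cap\rho(B\cap\rho(C))$, for $C\subset B$, has degree at most $\Lambda^2$ and contains no null curve. So $B$ is locally definite.

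By Lemma~\ref{shallow}, it imposes at most $chm^4/\Lambda$ conditions on $\varphi\in\Phi(B)$ to vanish on $C\times C$ for all large or shallow $C\in T$. Assume that $\varphi$ does so. By Lemma~\ref{support}, a factor of a component of $\mathrm{Supp}\,\varphi$ which is not in $B$ is then a deep member of $T$.

Every component of $\mathrm{Supp}\,\varphi$ has such a factor, lying in one of the curves $G$. The curves adjacent to $G$ are neither in $B$ nor deep. By connectedness in Lemma~\ref{support}(2), the other factor lies in the same $G$. So $\varphi$ is a sum of sections supported on the sets $G\times G$, which are disjoint from $B\times B$.

The sections supported on $G\times G$ form the dual of $H^2(\widehat{G\times G},\cS)$. Lemma~\ref{cluster} now gives $\dim\Phi(B)\le chm^4/\Lambda$.
\end{proof}

\section{Lower bound of $K^2$}

Combining \eqref{RR} and \eqref{cost} with Propositions~\ref{MV} and \ref{choice}, we obtain the following.

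\begin{prop}\label{main}
Along any sequence of admissible pairs satisfying $(*)$ and $(**)$,
$$
\liminf\frac{c_1^2-c_2}{H^2}\ge-240t.
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{A}]
Otherwise there is a sequence of pairs with $c_2-c_1^2>\varepsilon h$ and generically $\delta$-free diagonal, where $\delta\to0$. The restriction of $L_\delta$ to the blow-up of $X$ at a general point is nef. So $h\ge\delta^{-2}$, and every curve through that point has degree at least $1/\delta$. This gives $(*)$.

Fix $t<\varepsilon/240$. Eventually $\Sigma(t)\subset\Sigma(\delta)$, so $(**)$ holds. This contradicts Proposition~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We first find an admissible $H$ with $H^2\le cK^2$, where $c$ depends only on $\mu_0$. The Jacobians of nets in $|5K|$ span a subsystem of $|16K|$. Its fixed divisor $D$ has as its support the union of the $(-2)$-curves, and $16K-D$ is nef.

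There are an integer $a=a(\mu_0)$ and a divisor $0\le M\le aD$ which is negative on every $(-2)$-curve. Then
$$
A_0=(16a+1)K-M=K+a(16K-D)+(aD-M)
$$
is big and positive on all curves, hence ample. By Reider's theorem, $K+3A_0$ is globally generated and $H=K+4(K+3A_0)$ is very ample. This $H$ has the required properties. The hypothesis now gives $c_2-c_1^2\ge\varepsilon'h$ for some $\varepsilon'=\varepsilon'(\varepsilon,\mu_0)>0$.

Fix $t<\varepsilon'/240$, and suppose that there are counterexamples with $N\to\infty$. Then $h\to\infty$, since a general pencil in $|H|$ has genus at most $h+1$. A moving curve of bounded degree would have square zero by \eqref{hodge}, and would define a fibration of bounded genus. So $(*)$ holds.

By Proposition~\ref{base}, $\Sigma(t)$ eventually contains no self-correspondence. By Proposition~\ref{main}, we must have $\Delta\subset\Sigma(t)$, and $Z$ must support a big divisor. Its components satisfy $\sum(KC)^2\le cK^2$ by \eqref{degree}.

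The count leading to \eqref{loss} also applies with $tK$ in place of $tH$. Since $6t^4(K^2)^2>150h$ eventually, sections as in $(3)$ exist. Let $\sigma$ be one, of exact multiplicity $k\ge a/t$. Multiply a power $\sigma^r$ by general sections of multiples of $H-K$ and $H$ on both factors. We obtain a section of $rkL_t$ which does not vanish identically on $E$, and which has the same zeros as the leading term of $\sigma$ over a general point of $\Delta$.

Thus $E$ is not in the stable base locus of $L_t$. As $\Delta\subset\Sigma(t)$, that locus contains a web, on which all these leading terms vanish. So $(3)$ holds, a contradiction.
\end{proof}

\begin{exa}\label{ex}
(1) Let $X\subset\mathbb P^3$ be smooth of degree $d\ge5$, and $H=K$. The diagonal is generically $1/(d-4)$-free, and
$$
\frac{c_1^2}{c_2}=\frac{(d-4)^2}{d^2-4d+6}
$$
tends to $1$ from below. Hence Theorem~\ref{A} fails for $\varepsilon=0$.

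\smallskip
(2) Let $X$ be minimal of general type, with Albanese map birational onto its image. Put $H=K+4H_0$ with $H_0$ very ample. Let $X_n$ be the \'etale cover induced by multiplication by $n$, and $H_n$ the pull-back of $H$. By Reider's theorem, $(X_n,H_n)$ is admissible.

A fixed very ample divisor on the Albanese variety induces a birational linear system $|M_n|$ on $X_n$, and $cn^{-2}H_n-M_n$ is ample. The sections $s\otimes s'-s'\otimes s$, for $s,s'\in H^0(M_n)$, show that the diagonal is generically $cn^{-2}$-free. Since $(c_1^2-c_2)/H^2$ is invariant under \'etale covers, Theorem~\ref{A} gives $K^2\ge6\chi$, as in \cite{DL}.
\end{exa}

\end{document}
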